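\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sma}{\left(\begin{array}}
\newcommand{\fma}{\end{array}\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Semisimple actions of linear groups with restricted unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated linear group with no unipotent elements of
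infinite order. We show that $G$ acts metrically properly on a complete CAT(0)
space, and that the action becomes semisimple after an arbitrarily small
bi-Lipschitz change of metric which keeps the original geodesics and the
convexity of distance along them. In the new metric every finitely generated
abelian subgroup has an orbit isometric to a lattice in a normed space, and all
these subgroups are undistorted with a single constant. We then show that the
change of metric cannot be avoided: there is a finitely presented group of
integer matrices, with no non identity unipotent element, which has no proper
semisimple action on any CAT(0) space. This answers a question of Button.
\end{abstract}

\section{Introduction}

A finitely generated linear group can be very far from non positively curved,
as the Heisenberg group and the Baumslag-Solitar group $BS(1,2)$ show. In
\cite{bu17} Button traced this behaviour to unipotent matrices. He called a
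subgroup of $GL(n,\F)$, for $\F$ any field, {\bf NIU-linear} if it has no
unipotent element of infinite order, and extended a result of \cite{lmr} on
cyclic subgroups as follows.

\begin{thm} (\cite{bu17} Theorem 5.2) \label{button}
Finitely generated abelian subgroups of a finitely generated NIU-linear group
are undistorted.
\end{thm}

This conclusion, like several others in \cite{bu17}, is also known for groups
acting properly and semisimply on a CAT(0) space. Here an isometry $g$ of a
metric space is {\bf semisimple} if $x\mapsto d(x,gx)$ attains its infimum, and
an action is semisimple if every element is. An isometric action is
{\bf proper} if every point is the centre of a ball $B$ such that $gB$ meets
$B$ for only finitely many $g$. It is {\bf metrically proper} if this holds for
all balls, which is a stronger condition when the space is not locally compact.

In the introduction to \cite{bu19} Button asked whether finitely generated
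linear groups without non identity unipotents always act properly and
semisimply on a complete CAT(0) space. The best results that we know of in this
direction are:

\begin{thm} \label{known}
(1) (Button, \cite{bu19} Theorem 2.3) A finitely generated linear group in
positive characteristic acts properly and semisimply on a complete CAT(0)
space.\\
(2) (Douba, \cite{dou} Theorem 1.1) A finitely generated subgroup of $SL(n,\C)$
acts on a complete CAT(0) space in such a way that subgroups without non
identity unipotents act properly and diagonalisable elements are semisimple.
\end{thm}

Douba also shows that free abelian subgroups of finite rank without non identity
unipotents act as lattices on what he calls thick flats, and so recovers Theorem
\ref{button}. This leaves open the semisimplicity of elements which are neither
unipotent nor diagonalisable.

\medskip\noindent
{\bf Example}: Let
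\[g=\sma{ccc}2&1&0\\0&2&0\\0&0&1/4\fma\]
act on the symmetric space of $SL(3,\R)$. The displacement of a point is the
Euclidean length of the vector of logarithms of the singular values of a
conjugate of $g$. We can arrange for this vector to be $(1,1,-2)\log 2+(s,-s,0)$
with $s>0$ as small as we like, but never with $s=0$, and $g$ is not semisimple.
However if we measured with a norm whose unit sphere is flat in the direction
$(1,-1,0)$ near the ray through $(1,1,-2)$, a small error $s$ would not be seen.

\medskip
Our first result comes from doing this for all elements at once. The metrics
which arise are of the following kind.

\begin{defn}
A metric $d'$ on a CAT(0) space $(X,d)$ is {\bf compatible} if every
$d$-geodesic is a $d'$-geodesic and $t\mapsto d'(\sigma(t),\sigma'(t))$ is
convex for any two $d$-geodesics $\sigma,\sigma':[0,1]\to X$.
\end{defn}

Geodesics are always taken to have constant speed. In the language of
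\cite{dl}, the $d$-geodesics form a convex and consistent geodesic bicombing of
$(X,d')$, which is a standard weak form of non positive curvature.

\begin{thm} \label{main}
Any finitely generated subgroup $G$ of $GL(n,\F)$ has a metrically proper action
on a complete CAT(0) space $(X,d)$ with the following properties.\\
(i) For every $\ep>0$ there are a $G$-invariant compatible metric $d_\ep$ with
$d_\ep\leq d\leq(1+\ep)d_\ep$ and a constant $c>0$ such that, if $A\leq G$ is
finitely generated, abelian and has no infinite order unipotents, then there are
$x\in X$ and a norm $\|\cdot\|$ on $A\otimes\R$ with
\[d_\ep(x,ax)=\|a\|\quad\mbox{for all }a\in A.\]
Moreover $\|a\|\geq c$ whenever $a\in A$ has infinite order.\\
(ii) If $\F$ has positive characteristic, or if the elements of $A$ are
diagonalisable over $\overline\F$, then this conclusion for $A$ also holds with
$d$ in place of $d_\ep$.\\
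In particular, if $G$ is NIU-linear then it acts metrically properly and
semisimply on $(X,d_\ep)$.
\end{thm}

Thus abelian subgroups are not just undistorted: modulo torsion, they embed
isometrically as lattices in normed spaces. Theorem \ref{button} follows with
one constant for all abelian subgroups (Corollary \ref{unif}). The new content of
Theorem \ref{main} is in characteristic zero, where it adds to Theorem
\ref{known} (2) both metric properness and, for $d_\ep$, semisimplicity of the
non diagonalisable elements.

One would like to take $\ep=0$, and our second result says that this is
impossible whichever space is used. A geodesic space is a {\bf Busemann space}
if $t\mapsto d(\sigma(t),\sigma'(t))$ is convex for all geodesics
$\sigma,\sigma'$. Every CAT(0) space is Busemann, and $(X,d_\ep)$ would be too
if it had no geodesics other than those of $d$.

\begin{thm} \label{counter}
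For some $n$ there is a finitely presented group $\Gamma\leq SL(n,\Z)$ with no
non identity unipotent element, and there are $\gamma,\zeta\in\Gamma$ of
infinite order, such that in any isometric action of $\Gamma$ on a Busemann space
where some positive power of $\gamma$ is semisimple, $\zeta$ has bounded orbits.

Consequently no finite index subgroup of $\Gamma$ acts properly and semisimply
on a Busemann space, and in particular none does so on a CAT(0) space.
\end{thm}

So Button's question has a negative answer, even for the weaker notion of
properness and with no assumption of completeness, local compactness or finite
dimension.

In Section 2 we construct $X$. As in \cite{as}, \cite{bu19} and \cite{dou} we use
the buildings of finitely many valuations. For metric properness we need
infinitely many archimedean absolute values, as in \cite{ghw}, and we integrate
over them in the manner of the heights in \cite{mor}. Section 3 introduces
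$d_\ep$ and Section 4 proves Theorem \ref{main}. Section 5 gives a criterion for
an amalgam to be NIU-linear over $\Z$, which is used in Section 6 to prove
Theorem \ref{counter}. These two sections are independent of the earlier ones.
Section 7 contains some consequences.

\section{A metrically proper action}

Let $G\leq GL(n,\F)$ be finitely generated. We may suppose that $\F$ is a finite
extension of $K=\Q(t_1,\ldots,t_k)$ or $K=\F_p(t_1,\ldots,t_k)$, with $k\geq1$
after adjoining a variable if necessary. Regarding $\F^n$ as a vector space over
$K$ puts $G$ in some $GL(D,K)$. This does not change which elements are
unipotent. In characteristic zero diagonalisable elements remain so, since they
are annihilated by a squarefree polynomial over $K$. Let $R_0$ be
$\Z[t_1,\ldots,t_k]$ or $\F_p[t_1,\ldots,t_k]$. By finite generation there is a
non zero $f\in R_0$ with $G\leq GL(D,R)$, where $R=R_0[1/f]$.

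Let $\Sigma$ be the finite set of absolute values on $K$ consisting of
$e^{-\operatorname{ord}_\pi}$, for $\pi$ an irreducible factor of $f$ in $R_0$,
together with $e^{\deg}$, where $\deg$ is total degree. For any integer $m\geq0$
and $r\in R$, unique factorisation gives
\begin{equation}\label{poly}
\max_{v\in\Sigma}\log|r|_v\leq m\quad\Longrightarrow\quad
f^mr\in R_0\mbox{ and }\deg(f^mr)\leq m(1+\deg f).
\end{equation}
When $m=0$ this says that $r$ lies in $\Z$ or $\F_p$.

For $v\in\Sigma$ let $Y_v$ be the extended Bruhat-Tits building of $GL(D)$ over
the completion of $K$ at $v$ (see \cite{par}). This complete CAT(0) space is the
product of a Euclidean simplicial building, on which $GL(D,K)$ acts simplicially,
and a line on which it acts by translations. The action is semisimple by
\cite{bri} and \cite{bh} II.6.9. The distance by which $g$ moves the standard
basepoint is the Euclidean length of the vector of valuations of the elementary
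divisors of $g$. Thus if $Y=\prod_{v\in\Sigma}Y_v$, with basepoint $o$, then the
entries of $g$ satisfy
\begin{equation}\label{entry}
\log|g_{ij}|_v\leq d_Y(o,go)\quad\mbox{for all }v\in\Sigma.
\end{equation}
The next lemma is the part of the flat torus theorem which does not need
properness.

\begin{lem} \label{flat}
If $A\leq G$ is finitely generated and abelian then there are $y\in Y$ and a
homomorphism $\beta$ from $A$ to a Euclidean space with $d_Y(y,ay)=|\beta(a)|$
for all $a\in A$.
\end{lem}
\begin{proof}
We show by induction on $m$ that commuting semisimple isometries
$a_1,\ldots,a_m$ of a complete CAT(0) space act by translations on some flat,
possibly a point. By \cite{bh} II.6.2, II.6.8 and II.6.9 the set of points of
minimal displacement for $a_1$ is closed, convex and invariant, and it splits as
$Y'\times Y''$ with $Y''$ a point or a line. Each $a_i$ acts as a semisimple
isometry of $Y'$ times a translation of $Y''$, with $a_1$ trivial on $Y'$. We
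take the product of $Y''$ with a flat in $Y'$ for $a_2,\ldots,a_m$.
\end{proof}

In positive characteristic we put $X=Y$. In characteristic zero we need another
factor. Let $\Omega$ be the set of points of the unit torus in $\C^k$ whose
coordinates are algebraically independent over $\Q$. It has full measure for
the Haar probability measure, and integrals over $\Omega$ will be with respect to
this measure. Evaluation at $\omega\in\Omega$ embeds $K$ in $\C$.

\begin{lem} \label{meas}
For any finite extension $K'$ of $K$, these evaluations extend to embeddings
$\alpha\mapsto\alpha(\omega)$ of $K'$ in $\C$ such that, for each
$\alpha\neq0$, the function $\alpha(\omega)$ is measurable and
$\log|\alpha(\omega)|$ is in $L^2(\Omega)$.
\end{lem}
\begin{proof}
If $\alpha\in R_0$ then $\log|\alpha|$ is bounded above. On fixing the first
$k-1$ variables and factorising, $\log|\alpha|$ is the logarithm of the modulus
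of the leading coefficient plus boundedly many terms $\log|t_k-b|$. The negative
part of such a term has $L^2$ norm on the unit circle bounded independently of
$b\in\C$. Induction on $k$ and Fubini's theorem now deal with $R_0$, hence with
$K$.

Write $K'=K(\theta)$ and let $\theta(\omega)$ be the lexicographically first root
of the polynomial obtained by evaluating the minimal polynomial of $\theta$ at
$\omega$. This is a Borel function of $\omega$ and it defines the embeddings. If
the minimal polynomial of $\alpha\in K'$ has coefficients $b_j\in K$ then
$|\alpha(\omega)|\leq1+\max_j|b_j(\omega)|$, and the same reasoning applies to
$\alpha^{-1}$.
\end{proof}

Let $\cP$ be the set of positive definite Hermitian $D$ by $D$ matrices, with
$GL(D,\C)$ acting by $g\cdot P=gPg^*$. For $P,Q\in\cP$ let
$\kappa(P,Q)\in\R^D$ be half the vector of logarithms of the eigenvalues of
$P^{-1}Q$, in decreasing order. Then $\kappa$ is invariant, and
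$\kappa(I,g\cdot I)$ lists the logarithms of the singular values of $g$. The
Euclidean length $|\kappa|$ is a complete CAT(0) metric on $\cP$ with geodesics
\[P\#_tQ=P^{1/2}(P^{-1/2}QP^{-1/2})^tP^{1/2}\qquad(0\leq t\leq1),\]
see \cite{bha} Chapter 6. Let $Z$ be the space of measurable maps
$z:\Omega\to\cP$ with $|\kappa(I,z)|\in L^2(\Omega)$, up to equality almost
everywhere, under the metric
\[d_Z(z,z')^2=\int_\Omega|\kappa(z(\omega),z'(\omega))|^2.\]
This is again a complete CAT(0) space and its geodesics are given pointwise
(\cite{stu} Section 3). By Lemma \ref{meas} the formula
$(gz)(\omega)=g(\omega)\cdot z(\omega)$ defines an isometric action of $G$ on
$Z$. We put $X=Y\times Z$, with the Euclidean product metric $d$.

\begin{prop} \label{proper}
The action of $G$ on $X$ is metrically proper.
\end{prop}
\begin{proof}
Suppose that $g$ moves the basepoint, which is $o$ or $(o,I)$, by at most the
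integer $m$, and let $r$ be a non zero entry of $g$. By (\ref{poly}) and
(\ref{entry}), $f^mr$ is an element of $R_0$ of bounded degree. In positive
characteristic this leaves finitely many possibilities. In characteristic zero we
also have $\log|r(\omega)|\leq|\kappa(I,g(\omega)\cdot I)|$, so
\[\int_\Omega\log|f^mr|\leq m\int_\Omega\log|f|+m.\]
By Mahler's inequality \cite{mah}, the coefficients of a polynomial $F$ in $k$
variables of degree at most $l$ have modulus at most
$2^{kl}\exp\int_\Omega\log|F|$. Hence the integer coefficients of $f^mr$ are
bounded, and again there are finitely many possibilities.
\end{proof}

\begin{lem} \label{gap}
There is $c_0>0$ such that if no positive power of $g\in G$ is unipotent then
\[d_Y(y,gy)^2+\int_\Omega\sum_{i=1}^D(\log|\mu_i(\omega)|)^2\geq c_0^2
\quad\mbox{for all }y\in Y.\]
Here the $\mu_i(\omega)$ are the eigenvalues of $g(\omega)$, and the integral is
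omitted in positive characteristic.
\end{lem}
\begin{proof}
Extend $v\in\Sigma$ to $\overline K$. If $\mu$ is an eigenvalue of $g$ then
$|\mu|_v^n$ is at most the largest absolute value of an entry of $g^n$, so by
(\ref{entry})
\[n\log|\mu|_v\leq d_Y(o,g^no)\leq n\,d_Y(y,gy)+2d_Y(o,y)\]
for all $n\geq1$. Thus $\log|\mu|_v\leq d_Y(y,gy)$.

Now suppose that $d_Y(y,gy)<1/D$. For each non zero coefficient $b$ of the
characteristic polynomial of $g$ and each $v\in\Sigma$, the integer $\log|b|_v$
is less than 1. By (\ref{poly}) this polynomial is therefore over $\Z$ or $\F_p$.
Its roots are not all roots of unity, so the characteristic is zero and by
Kronecker's theorem some root has modulus greater than 1. Only finitely many
monic integer polynomials of degree $D$ have all roots of modulus at most 2, so
there is $c_1>0$, depending only on $D$, such that some root has modulus at least
$e^{c_1}$. This root is an eigenvalue of every $g(\omega)$, so we can take
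$c_0=\min(1/D,c_1)$.
\end{proof}

\section{Flattening the metric}

In positive characteristic we take $d_\ep=d$, so in this section the
characteristic is zero. We begin with a well known property of $\kappa$.

\begin{lem} \label{major}
If $\xi_1\geq\cdots\geq\xi_D$ then $(P,Q)\mapsto\langle\xi,\kappa(P,Q)\rangle$
satisfies the triangle inequality and is convex along any pair of geodesics in
$\cP$.
\end{lem}
\begin{proof}
This function is a linear combination of the sums $\kappa_1+\cdots+\kappa_j$,
with non negative coefficients for $j<D$. For $j=D$ the sum is
$\frac12(\log\det Q-\log\det P)$, which is additive and is affine along
geodesics. For $j<D$ the sum is $\kappa_1(\wedge^jP,\wedge^jQ)$ and $\wedge^j$
commutes with $\#_t$, so we need only consider $\kappa_1$.

Now $e^{2\kappa_1(P,Q)}$ is the least $b$ with $Q\leq bP$, which gives the
triangle inequality. The operation $\#_t$ is monotone in each variable, by the
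L\"owner-Heinz inequality and the identity $P\#_tQ=Q\#_{1-t}P$. Hence
$Q_0\leq b_0P_0$ and $Q_1\leq b_1P_1$ imply that
$Q_0\#_tQ_1\leq b_0^{1-t}b_1^t\,(P_0\#_tP_1)$. Applying this to all subsegments
gives convexity.
\end{proof}

Let $\cH$ be the Hilbert space $\R\oplus L^2(\Omega,\R^D)$, with norm $|\cdot|$.
Put $\delta=\ep/D^2$ and $V(\xi)=\sum_{i<j}|\xi_i-\xi_j|$ for $\xi\in\R^D$. We
define a norm $N^*$ on $\cH$ and its dual norm $N$ by
\[N^*(s,\xi)=|(s,\xi)|+\delta\int_\Omega V(\xi),\qquad
N(h)=\sup\{\langle h',h\rangle:N^*(h')\leq1\}.\]
As $V(\xi)\leq D^2|\xi|$ and $\Omega$ has measure 1, we have
\begin{equation}\label{bilip}
N(h)\leq|h|\leq(1+\ep)N(h).
\end{equation}
Both norms are unaffected by changing the sign of $s$, and by permuting the
coordinates of $\xi(\omega)$ in a way that depends measurably on $\omega$. For
points $x=(y,z)$ and $x'=(y',z')$ of $X$ we set
\[\Delta(x,x')=\big(d_Y(y,y'),\kappa(z,z')\big)\in\cH,\qquad
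d_\ep(x,x')=N(\Delta(x,x')).\]

\begin{prop} \label{compat}
The function $d_\ep$ is a $G$-invariant compatible metric on $X$ with
$d_\ep\leq d\leq(1+\ep)d_\ep$.
\end{prop}
\begin{proof}
Invariance is clear, and the inequalities follow from (\ref{bilip}) because
$d=|\Delta|$. Symmetry holds because $\kappa(Q,P)$ is a permutation of
$-\kappa(P,Q)$. By the rearrangement inequality $d_\ep(x,x')$ is the supremum of
\[s\,d_Y(y,y')+\int_\Omega\langle\xi,\kappa(z,z')\rangle\]
over those $(s,\xi)$ with $N^*(s,\xi)\leq1$, $s\geq0$ and every $\xi(\omega)$ in
decreasing order. By Lemma \ref{major} and the CAT(0) property of $Y$, each of
these functions satisfies the triangle inequality and is convex along pairs of
$d$-geodesics, so the same is true of their supremum. Finally along a
$d$-geodesic $\sigma$ we have
$\Delta(\sigma(t),\sigma(t'))=(t'-t)\Delta(\sigma(0),\sigma(1))$ for $t\leq t'$,
so $\sigma$ is a $d_\ep$-geodesic.
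\end{proof}

The term $V$ gives the unit sphere of $N^*$ a corner wherever two coordinates
agree. Dually the unit sphere of $N$ has the flat pieces asked for in the
Example.

\begin{lem} \label{invis}
Partition $\{1,\ldots,D\}$ into blocks. Let $r\in\R$ and
$\lambda,\eta\in L^2(\Omega,\R^D)$. Suppose that for every $\omega$ the vector
$\lambda(\omega)$ is constant on each block, the vector $\eta(\omega)$ has sum
zero on each block, and $|\eta_i(\omega)|\leq\delta N(r,\lambda)$ for all $i$.
Then $N(r,\lambda+\eta)=N(r,\lambda)$.
\end{lem}
\begin{proof}
For $\xi\in\R^D$ let $\bar\xi$ be the average of $\xi$ over all permutations
preserving each block. Write $V=V_0+V_1$, where $V_0$ collects the terms with $i$
and $j$ in the same block. Both $V_1$ and the Euclidean norm are convex and
invariant under these permutations, whereas $V_0(\bar\xi)=0$. Hence
\begin{equation}\label{gain}
N^*(s,\bar\xi)+\delta\int_\Omega V_0(\xi)\leq N^*(s,\xi)
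\quad\mbox{for all }(s,\xi)\in\cH.
\end{equation}
On a block of size $m\geq2$ we have
$\sum_i|\xi_i-\bar\xi_i|\leq\frac2m\sum_{i<j}|\xi_i-\xi_j|$, so that
$\sum_{i=1}^D|\xi_i-\bar\xi_i|\leq V_0(\xi)$. Also
$\langle\xi,\lambda\rangle=\langle\bar\xi,\lambda\rangle$ and
$\langle\bar\xi,\eta\rangle=0$ at each $\omega$. Therefore
\begin{align*}
\langle(s,\xi),(r,\lambda+\eta)\rangle
&=\langle(s,\bar\xi),(r,\lambda)\rangle
+\int_\Omega\langle\xi-\bar\xi,\eta\rangle\\
&\leq N(r,\lambda)\Big(N^*(s,\bar\xi)+\delta\int_\Omega V_0(\xi)\Big)
\leq N(r,\lambda)N^*(s,\xi),
\end{align*}
which gives $N(r,\lambda+\eta)\leq N(r,\lambda)$. The reverse inequality holds
because
\[\langle(s,\xi),(r,\lambda)\rangle=\langle(s,\bar\xi),(r,\lambda+\eta)\rangle
\leq N^*(s,\xi)N(r,\lambda+\eta),\]
again by (\ref{gain}).
\end{proof}

\section{Orbits of abelian subgroups}

We can now prove Theorem \ref{main}.

\medskip
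\begin{proof}
By Propositions \ref{proper} and \ref{compat} it remains to consider a finitely
generated abelian subgroup $A$ with no infinite order unipotents. Splitting into
common generalised eigenspaces and triangularising, we find a finite extension
$K'$ of $K$ and $p\in GL(D,K')$ such that $p^{-1}ap$ is block diagonal for all
$a\in A$, with blocks $\chi_b(a)u_b(a)$. Here each $\chi_b$ is a homomorphism
from $A$ to $K'^*$ and each $u_b$ is a homomorphism to a group of upper
unitriangular matrices. Let $u(a)$ be the block diagonal matrix formed by the
$u_b(a)$, and take $y$ and $\beta$ from Lemma \ref{flat}.

In characteristic zero we apply Lemma \ref{meas} to $K'$ and define a
homomorphism $\lambda:A\to L^2(\Omega,\R^D)$ by giving $\lambda(a)(\omega)$ the
entry $\log|\chi_b(a)(\omega)|$ at every position in block $b$. Put
$\Lambda=(\beta,\lambda)$, or $\Lambda=\beta$ in positive characteristic. If
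$a\in A$ has infinite order then no positive power of $a$ is unipotent, so
$|\Lambda(a)|\geq c_0$ by Lemma \ref{gap}. Thus $\Lambda$ embeds $A$ modulo
torsion as a discrete subgroup of a finite dimensional Euclidean space, and so it
extends to an injective linear map on $A\otimes\R$. In positive characteristic we
take $x=y$ and $\|a\|=|\beta(a)|$, which gives (i) and (ii).

Now assume that the characteristic is zero. Since $N$ is convex and even in its
first coordinate, it is monotone in the modulus of that coordinate. Hence
\[\|a\|=N\big(|\beta(a)|,\lambda(a)\big)\]
is a norm on $A\otimes\R$, and it is at least $c=c_0/(1+\ep)$ on the infinite
order elements of $A$. Choose $a_1,\ldots,a_m\in A$ which give a basis modulo
torsion, and write $|a|_1$ for the sum of the moduli of the coordinates of $a$ in
this basis. We can fix $0<\rho\leq1$ with $\rho|a|_1\leq\delta\|a\|$ for all
$a\in A$.

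Let $B(\omega)\geq1$ be the largest modulus of an entry of $I$ and of the
matrices $u(a_i^{\pm1})(\omega)$, and put
\[\theta(\omega)=\frac{\rho}{D\,B(\omega)},\qquad
w=\operatorname{diag}(\theta,\theta^2,\ldots,\theta^D).\]
Passing from a matrix $M$ to $w^{-1}Mw$ multiplies the $(i,j)$ entry by
$\theta^{j-i}$. Hence $w^{-1}u(a_i^{\pm1})w$ has operator norm at most
$1+\rho\leq e^\rho$ at every $\omega$. As $u$ is trivial on torsion elements, it
follows that $w^{-1}u(a)^{\pm1}w$ has operator norm at most $e^{\rho|a|_1}$ for
all $a\in A$. Let $\eta(a)(\omega)\in\R^D$ list, block by block, the logarithms
of the singular values of $w^{-1}u(a)w$ at $\omega$. Its entries have modulus at
most $\rho|a|_1\leq\delta\|a\|$, and they sum to zero on each block because each
block has determinant 1.

We set $z(\omega)=(p(\omega)w(\omega))\cdot I$, which lies in $Z$ by Lemma
\ref{meas}, and $x=(y,z)$. Then $\kappa(z,az)$ lists the logarithms of the
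singular values of $w^{-1}p^{-1}apw$, so it is a measurable rearrangement of
$\lambda(a)+\eta(a)$. By Lemma \ref{invis}
\[d_\ep(x,ax)=N\big(|\beta(a)|,\lambda(a)+\eta(a)\big)=\|a\|,\]
proving (i). If the elements of $A$ are diagonalisable then $u$ is trivial, so
$\eta=0$ and $d(x,ax)=|\Lambda(a)|$, proving (ii).

Finally, in any characteristic, for $a\in A$, $x'\in X$ and $n\geq1$ we have
\begin{equation}\label{min}
n\|a\|=d_\ep(x,a^nx)\leq n\,d_\ep(x',ax')+2d_\ep(x,x').
\end{equation}
Letting $n\to\infty$ shows that $a$ attains its minimal displacement at $x$. If
$G$ is NIU-linear then this applies to every cyclic subgroup, so the action on
$(X,d_\ep)$ is semisimple.
\end{proof}

We deduce the uniform version of Theorem \ref{button}.

\begin{co} \label{unif}
Let $G$ be a linear group with finite generating set $S$ and word length $l_S$.
There is $C>0$ such that every finitely generated abelian subgroup $A$ with no
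infinite order unipotents has a basis $a_1,\ldots,a_m$ modulo torsion for which
\[l_S(a_0a_1^{n_1}\ldots a_m^{n_m})\geq C(|n_1|+\ldots+|n_m|)\]
for all integers $n_i$ and all $a_0\in A$ of finite order.
\end{co}
\begin{proof}
We keep the notation above and first bound the rank $m$. Extend each
$v\in\Sigma$ to a discrete absolute value on $K'$. The homomorphisms
$\log|\chi_b|_v$ together map $A$ to a free abelian group of rank at most
$D|\Sigma|$, with kernel $A_0$ say. By (\ref{poly}) the characteristic polynomials
of elements of $A_0$ are over $\Z$ or $\F_p$. In positive characteristic this
makes $A_0$ a torsion group. In characteristic zero $\chi_b(A_0)$ consists of
algebraic units. The number field they generate has a primitive element which is
a rational linear combination of them, hence an eigenvalue of a $D$ by $D$ matrix
over $K$. As $K$ is purely transcendental over $\Q$, this field has degree at
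most $D$, so $\chi_b(A_0)$ has rank less than $D$ by Dirichlet's unit theorem.
The common kernel of the $\chi_b$ is unipotent and so is trivial. In both cases
$m\leq D|\Sigma|+D^2$.

Take $\ep=1$, fix $x_0\in X$ and let $M>0$ bound $d_1(x_0,sx_0)$ for $s\in S$. By
(\ref{min}) and (\ref{bilip}),
\[M\,l_S(a)\geq d_1(x_0,ax_0)\geq\|a\|\geq|\Lambda(a)|/2.\]
By Hermite's inequality the lattice $\Lambda(A)$ has a basis $e_i=\Lambda(a_i)$
such that $\prod|e_i|$ is at most $H_m=(4/3)^{m(m-1)/4}$ times the covolume. The
distance from $e_i$ to the span of the other basis vectors is then at least
$|e_i|/H_m\geq c_0/H_m$. Thus $|\sum n_ie_i|\geq c_0\sum|n_i|/(mH_m)$, and $m$ is
bounded independently of $A$.
\end{proof}

\section{Amalgams without unipotent elements}

We now turn to Theorem \ref{counter}. We call a group of matrices
{\bf unipotent free} if its only unipotent element is the identity. The group
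$\Gamma$ will be an amalgam of two such groups over a subgroup which is detected
by a matrix coefficient. Douba and Tsouvalas (\cite{dt} Theorem 2.1) use a
hypothesis of this type to make amalgams linear over a polynomial ring. By adding
a sign condition we can stay over $\Z$, using the reflection argument of Tits and
Vinberg \cite{vin}. For other combination theorems over $\Z$ see \cite{dgk}.

\begin{prop} \label{amalg}
Let $G_1,G_2$ be unipotent free subgroups of $G\leq GL(n,\Z)$ and let
$C\leq G_1\cap G_2$. Suppose that $\psi:G\to\Z$ is a non negative function such
that\\
(i) $\psi(g)=0$ if and only if $g\in C$;\\
(ii) $\psi(cgc')=\psi(g)$ for all $g\in G$ and $c,c'\in C$;\\
(iii) the left translates of $\psi$ span a finite dimensional real vector
space.\\
Then $G_1*_CG_2$ is isomorphic to a unipotent free subgroup of some $SL(n',\Z)$.
\end{prop}
\begin{proof}
Let $G$ act on functions by $(gF)(g')=F(g^{-1}g')$, and let $M$ be the abelian
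group generated by the constant function 1 and the translates of $\psi$. By (iii)
restriction to some finite subset of $G$ is injective on $M$, so $M$ is free
abelian of finite rank. The element $v=1-3\psi$ of $M$ and the functional
$\ell(F)=F(1)$ on $M$ are $C$-invariant by (ii). By (i) we have $\ell(v)=1$ and
$\ell(gv)\leq-2$ for $g\notin C$. Hence
\[r(F)=F-2\ell(F)v\]
is an involution of $M$ which commutes with $C$, and $\ell\circ r=-\ell$.

Given $g_1,g_2,\ldots\in G\setminus C$, put $v_0=v$ and $v_{k+1}=rg_{k+1}v_k$. We
claim that $v_k$ can be written as a finite sum $\sum y_{gC}\,gv$ over cosets of
$C$, with non negative coefficients of which the largest is $y_C\geq3^k$. This is
true for $k=0$, so assume it for $k$ and put $m=y_C$. Applying $g_{k+1}$ permutes
the coefficients, giving new coefficients $y'_{gC}$ with $y'_C\leq m$ and with
$m$ occurring at a coset other than $C$. Thus
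\[\ell(g_{k+1}v_k)\leq y'_C-2m\leq-m.\]
Applying $r$ changes only the coefficient of $v$, which becomes at least
$y'_C-2(y'_C-2m)\geq3m$. This proves the claim and also shows that
$\ell(v_{k+1})\geq3^k$. Consequently if $w=rg_k\cdots rg_1$ with $k\geq1$ then
$\ell(w^jv)$ grows exponentially in $j$, so $w$ is not unipotent.

Now let $G_1*_CG_2$ act on $M$, with $g\in G_1$ acting as $rgr$ and $g\in G_2$
as $g$. These actions agree on $C$. An element which is not conjugate into a
factor is conjugate to an alternating product of even length of elements of
$G_1\setminus C$ and $G_2\setminus C$. This product acts as a word $w$ of the form
above, so it is not unipotent on $M$. The amalgam also acts on $\Z^n$ through its
natural map to $G$, and here no conjugate of a non identity element of a factor
is unipotent. Hence the action on $M\oplus\Z^n$ is faithful and unipotent free.
Adding its determinant as a further summand puts the image in some $SL(n',\Z)$.
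\end{proof}

We will also need a unipotent free version of the Rips construction. This only
assembles known results; the use of a Galois conjugate is due to Agol
\cite{agmo}. From now on $\phi$ is the golden ratio.

\begin{lem} \label{rips}
For any finitely presented group $L$ there are a finitely presented unipotent
free group $E\leq GL(n,\Z)$, for some $n$, and a surjection $q:E\to L$ with
finitely generated kernel.
\end{lem}
\begin{proof}
Rips \cite{rips} gives such a surjection with $E$ a finitely presented $C'(1/6)$
group. Then $E$ is word hyperbolic and acts properly and cocompactly on a CAT(0)
cube complex \cite{wise}, so by \cite{agol} and \cite{hw} it has a finite index
subgroup $E_0$ which embeds in a finitely generated right-angled Coxeter group
$W$. Take the symmetric matrix indexed by the generators of $W$ with 1 on the
diagonal, 0 for distinct commuting generators and $-\mu$ elsewhere. For
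$\mu\geq1$ the associated reflection representation of $W$ is faithful
\cite{vin}. With $\mu=\phi^{2k}$ it is defined over $\Z[\phi]$, and its Galois
conjugate preserves the form with $\mu=\phi^{-2k}$, which is positive definite
for large $k$. So the representation is unipotent free, and it remains so when
regarded over $\Z$.

Now restrict to $E_0$ and induce to $E$, giving a faithful representation over
$\Z$. A unipotent element has a positive power in $E_0$ which is unipotent in the
original representation, hence trivial. A unipotent integer matrix of finite
order is the identity.
\end{proof}

\section[A group with no proper semisimple action]{An NIU-linear group with no
proper semisimple action}

Let $L=SL(2,\Z[\phi])$, which is arithmetic and so finitely presented. Morgan,
Rapinchuk and Sury \cite{mrs} proved that if a ring of $S$-integers $\cal O$ has
infinitely many units then every matrix in $SL(2,{\cal O})$ is a product of at
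most 9 elementary matrices, and this applies to $L$. Bounded generation by
distorted elements is known to force a fixed point in semisimple actions on
complete CAT(0) spaces (see \cite{cm} Lemma 8.1). Of course an NIU-linear group
cannot contain $L$. Instead our group will permute a set of its own elements by
conjugation through the quotient $L$, and this will be enough.

We use the following elements of $L$:
\[a=\sma{cc}5&2\\2&1\fma,\ J=\sma{cc}0&-1\\1&0\fma,\
u=\sma{cc}1&1\\0&1\fma,\ h=\sma{cc}\phi&0\\0&\phi^{-1}\fma.\]
Let $T$ be the centraliser of $a$ in $L$, let $H=T\cup TJ$, and for $l\in L$ put
$\alpha(l)=\tr(lal^{-1}a^{-1})-2$.

\begin{lem} \label{torus}
(i) The group $T$ is finitely generated and abelian, and $JsJ^{-1}=s^{-1}$ for all
$s\in T$. The set $H$ is a finitely presented unipotent free group.\\
(ii) We have $\alpha(sls')=\alpha(l)$ for $s,s'\in T$, and $\alpha(l)=0$ if and
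only if $l\in T$.
\end{lem}
\begin{proof}
The eigenvalues $\mu^{\pm1}=3\pm2\sqrt2$ of $a$ are not in $\Q(\sqrt5)$, so $T$
is a group of algebraic units in the field
$\Q(\sqrt5)[a]\cong\Q(\sqrt2,\sqrt5)$. Thus $T$ is finitely generated, abelian
and made up of real symmetric matrices. Conjugation by $J$ is the inverse
transpose on $L$, so it inverts $T$. As $J^2=-I\in T$, the set $H$ is a group
containing $T$ with index 2. Elements of $T$ are diagonalisable and elements of
$TJ$ have square $-I$, which proves (i).

The invariance in (ii) holds because $s$ and $s'$ commute with $a$. Take a basis
of eigenvectors of $a$ which are interchanged by the non trivial automorphism of
$\Q(\sqrt2,\sqrt5)$ over $\Q(\sqrt5)$. In this basis the off diagonal entries
$b,b'$ of $l$ are Galois conjugate, and multiplying out gives
$\alpha(l)=-bb'(\mu-\mu^{-1})^2$. This vanishes exactly when $b=b'=0$.
\end{proof}

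Take $q:E\to L$ from Lemma \ref{rips} and let $E_T=q^{-1}(T)$, which is finitely
generated because $T$ and $\ker q$ are. Inside $G=E\times L$ we have the
subgroups
\[G_1=\{(e,q(e)):e\in E\},\quad G_2=E_T\times H,\quad
C=\{(e,q(e)):e\in E_T\},\]
and we define $\Gamma=G_1*_CG_2$.

\begin{prop} \label{gamma}
The group $\Gamma$ is finitely presented and is isomorphic to a unipotent free
subgroup of some $SL(n,\Z)$.
\end{prop}
\begin{proof}
We have $G_1\cong E$, and $G_2$ is the semidirect product of $1\times H$ by
$C\cong E_T$. Thus $\Gamma$ is obtained from the finitely presented group $E*H$
by requiring that conjugation by each $e\in E_T$ acts on $H$ as conjugation by
$q(e)$ does. It is enough to impose this for generators of $E_T$ and of $H$, so
$\Gamma$ is finitely presented.

Letting $L$ act on $\Z[\phi]^2\cong\Z^4$ makes $G$ a group of integer matrices,
in which $G_1$ and $G_2$ are unipotent free because $E$ and $H$ are. With
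$\operatorname{Tr}:\Z[\phi]\to\Z$ the field trace, we put
\[\psi(e,l)=\operatorname{Tr}\Big(\alpha(q(e))^2+\alpha(l)^2
+\big(\tr(q(e)l^{-1})-2\big)^2\Big).\]
Both embeddings of $\Q(\sqrt5)$ are real, so $\psi\geq0$, with equality exactly
when all three squares vanish. By Lemma \ref{torus} this means that $q(e)$ and $l$
are in $T$ and that $q(e)l^{-1}$ is unipotent, hence trivial. So $\psi$ vanishes
exactly on $C$. Multiplying $(e,l)$ on either side by an element of $C$ preserves
the first two terms and conjugates $q(e)l^{-1}$, so it preserves $\psi$. Finally
$\psi$ is a polynomial of degree at most 4 in the sixteen integer coordinates of
the entries of $q(e)$ and $l$, and left translation acts linearly on these
coordinates. Therefore Proposition \ref{amalg} applies.
\end{proof}

The only geometry that we need is the following standard fact.

\begin{lem} \label{axis}
Let $g$ be an isometry of a Busemann space whose displacement is minimal at
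$x$.\\
(i) For any isometry $j$, the function $n\mapsto d(g^nx,jg^nx)$ on $\Z$ extends
to a convex function on $\R$.\\
(ii) If $g$ has bounded orbits then $gx=x$.
\end{lem}
\begin{proof}
Let $\tau=d(x,gx)$. Extend a geodesic $\sigma$ from $x$ to $gx$, defined on
$[0,1]$, to all of $\R$ by $\sigma(t+1)=g\sigma(t)$. On any interval $[t,t+1]$
this path has length $\tau$ and its endpoints are at least $\tau$ apart, so it is
a geodesic there. Thus $d(\sigma(t),j\sigma(t))$ and $d(x,\sigma(t))$ are locally
convex, hence convex. The first function gives (i). The second is $0$ at $t=0$
and $\tau$ at $t=1$, so $d(x,g^nx)\geq n\tau$ for $n\geq1$, giving (ii).
\end{proof}

We now complete the proof of Theorem \ref{counter}.

\medskip
\begin{proof}
Identify $E$ with $G_1$. Let $\gamma\in E$ be any element with $q(\gamma)=u$, and
put $\zeta=(1,a^2)$ and $j=(1,J)$ in $G_2$. Both $\gamma$ and $\zeta$ have
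infinite order. The subgroup $\ker q$ of $E$ lies in $C$ and commutes with $j$ in
$G_2$. Thus for $l\in L$ the element
\[j_l=eje^{-1},\quad\mbox{where }e\in E\mbox{ and }q(e)=l,\]
is independent of the choice of $e$, and $ej_le^{-1}=j_{q(e)l}$ for all $e\in E$.
When $l=a^n$ the conjugation takes place inside $G_2$, where we find that
\begin{equation}\label{dih}
j_{a^n}=(1,a^nJa^{-n})=(1,a^{2n}J)=\zeta^nj.
\end{equation}

Suppose that $\Gamma$ acts on a Busemann space and that $\gamma^m$, for some
$m\geq1$, has minimal displacement at $x$. For $l\in L$ put
\[F(l)=d(x,j_lx),\qquad\Theta(l)=\sup_{l'\in L}|F(ll')-F(l')|.\]
Since $F(q(e)l')=d(e^{-1}x,j_{l'}e^{-1}x)$, we have $\Theta(q(e))\leq2d(x,ex)$.
So $\Theta$ is finite, and clearly $\Theta(l_1l_2)\leq\Theta(l_1)+\Theta(l_2)$.

We first show that $\Theta$ vanishes on $\langle u^m\rangle$. The numbers
$n_k=\phi^{2k}+\phi^{-2k}$ are integers which grow exponentially, and
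\[u^{\pm mn_k}=h^ku^{\pm m}h^{-2k}u^{\pm m}h^k,\]
so $\Theta(u^{\pm mn_k})=O(k)$. Fix $l\in L$. By Lemma \ref{axis} (i) the function
\[n\mapsto F(u^{-mn}l)=d(\gamma^{mn}x,j_l\gamma^{mn}x)\]
is convex, and its values at $\pm n_k$ are $o(n_k)$. A non constant convex
function grows at least linearly in one direction, so this function is constant.
As $l$ was arbitrary, $\Theta$ vanishes on $\langle u^m\rangle$.

By subadditivity $\Theta$ is therefore bounded on $\langle u\rangle$. Since
$\Z[\phi]=\Z+\Z\phi^2$, every upper triangular elementary matrix has the form
$u^ihu^{i'}h^{-1}$, and the lower triangular ones are the conjugates of these by
$J$. So $\Theta$ is bounded on the elementary matrices, and by \cite{mrs} it is
bounded on $L$. Hence $F$ is bounded, and (\ref{dih}) gives
$d(x,\zeta^nx)\leq F(a^n)+F(1)$. Thus $\zeta$ has bounded orbits.

Finally suppose that a finite index subgroup $\Gamma_0$, which we may take to be
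normal, acts properly and semisimply on a Busemann space $X_0$. Let
$g_1=1,g_2,\ldots,g_s$ be coset representatives. The Euclidean product $X_0^s$ is
Busemann, and it carries the induced action of $\Gamma$, in which $g\in\Gamma_0$
acts on the $i$th factor as $g_i^{-1}gg_i$. So $\gamma^s\in\Gamma_0$ is
semisimple on $X_0^s$, and by the above $\zeta^s$ has bounded orbits in $X_0$. By
Lemma \ref{axis} (ii) the infinite order element $\zeta^s$ fixes a point, which
contradicts properness.
\end{proof}

\section{Some applications}

\subsection{Diagonalisable and positive characteristic representations}

The basic examples of NIU-linear groups in \cite{bu17} are linear groups in
positive characteristic and subgroups of unitary groups. The group $\Gamma$ is not
isomorphic to a group of either kind.

\begin{co}
Let $\rho:\Gamma\to GL(n,\F)$ be any representation. If $\F$ has positive
characteristic, or if $\rho(\gamma)$ is diagonalisable over $\overline\F$, then
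$\rho(\zeta)$ has finite order. In particular $\Gamma$ is not linear in positive
characteristic and does not embed in any compact Lie group.
\end{co}
\begin{proof}
Apply Theorem \ref{main} (ii) to $G=\rho(\Gamma)$ and
$A=\langle\rho(\gamma)\rangle$. As in (\ref{min}), $\gamma$ is a semisimple
isometry of the CAT(0) space $(X,d)$. So $\rho(\zeta)$ has bounded orbits by
Theorem \ref{counter}, and the action of $G$ is metrically proper.
\end{proof}

\subsection{Finite dimensional and injective spaces}

The factor $Z$ is infinite dimensional, but this was only needed for metric
properness.

\begin{co}
A finitely generated NIU-linear group $G$ acts on a finite product $(X,d)$ of
Euclidean buildings and symmetric spaces in such a way that, for every $\ep>0$,
the action is proper and semisimple for some invariant compatible metric $d_\ep$
with $d_\ep\leq d\leq(1+\ep)d_\ep$.
\end{co}
\begin{proof}
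In positive characteristic we already have $X=Y$. In characteristic zero we
replace Haar measure by the unit mass at one point of $\Omega$, so that $Z=\cP$.
Lemma \ref{meas} becomes trivial, and the rest of the proof of Theorem \ref{main}
is unchanged except that we lose Proposition \ref{proper}. By Selberg's lemma $G$
has a torsion free subgroup $G_0$ of finite index, and by (\ref{min}) its non
identity elements move every point by at least $c$. Hence each coset of $G_0$
contains at most one element moving a given point by less than $c/2$, so the
action is proper.
\end{proof}

\begin{co}
Every finitely generated NIU-linear group acts metrically properly and
semisimply on an injective metric space. Hence there is a finitely presented
group with such an action but with no proper semisimple action on a CAT(0) space.
\end{co}
\begin{proof}
The space $(X,d_\ep)$ embeds isometrically in its injective hull, to which the
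action extends (\cite{lang} Section 3). Metric properness can be tested on a
single orbit, and (\ref{min}) remains valid for $x'$ in the hull. For the last
statement we take $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol} I.\,Agol, {\it The virtual Haken conjecture} (with an appendix by
I.\,Agol, D.\,Groves and J.\,Manning), Doc. Math. {\bf 18} (2013), 1045--1087.

\bibitem{agmo} I.\,Agol, MathOverflow answer 315430 (2018).

\bibitem{as} R.\,C.\,Alperin and P.\,B.\,Shalen, {\it Linear groups of finite
cohomological dimension}, Invent. Math. {\bf 66} (1982), 89--98.

\bibitem{bha} R.\,Bhatia, {\it Positive definite matrices}, Princeton University
Press, 2007.

\bibitem{bri} M.\,R.\,Bridson, {\it On the semisimplicity of polyhedral
isometries}, Proc. Amer. Math. Soc. {\bf 127} (1999), 2143--2146.

\bibitem{bh} M.\,R.\,Bridson and A.\,Haefliger, {\it Metric spaces of
non-positive curvature}, Springer, 1999.

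\bibitem{bu17} J.\,O.\,Button, {\it Properties of linear groups with restricted
unipotent elements}, arXiv:1703.05553.

\bibitem{bu19} J.\,O.\,Button, {\it Aspects of non positive curvature for linear
groups with no infinite order unipotents}, Groups Geom. Dyn. {\bf 13} (2019),
277--292.

\bibitem{cm} P.-E.\,Caprace and N.\,Monod, {\it Isometry groups of
non-positively curved spaces: structure theory}, J. Topol. {\bf 2} (2009),
661--700.

\bibitem{dgk} J.\,Danciger, F.\,Gu\'eritaud and F.\,Kassel, {\it Combination
theorems in convex projective geometry}, preprint (2024).

\bibitem{dl} D.\,Descombes and U.\,Lang, {\it Convex geodesic bicombings and
hyperbolicity}, Geom. Dedicata {\bf 177} (2015), 367--384.

\bibitem{dou} S.\,Douba, {\it Proper CAT(0) actions of unipotent-free linear
groups}, arXiv:2107.09490.

\bibitem{dt} S.\,Douba and K.\,Tsouvalas, {\it Matrix entries, unipotents, and
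linearity of amalgams}, arXiv:2603.23969.

\bibitem{ghw} E.\,Guentner, N.\,Higson and S.\,Weinberger, {\it The Novikov
conjecture for linear groups}, Publ. Math. IH\'ES {\bf 101} (2005), 243--268.

\bibitem{hw} F.\,Haglund and D.\,T.\,Wise, {\it Special cube complexes}, Geom.
Funct. Anal. {\bf 17} (2008), 1551--1620.

\bibitem{lang} U.\,Lang, {\it Injective hulls of certain discrete metric spaces
and groups}, J. Topol. Anal. {\bf 5} (2013), 297--331.

\bibitem{lmr} A.\,Lubotzky, S.\,Mozes and M.\,S.\,Raghunathan, {\it The word and
Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES {\bf 91}
(2000), 5--53.

\bibitem{mah} K.\,Mahler, {\it On some inequalities for polynomials in several
variables}, J. London Math. Soc. {\bf 37} (1962), 341--344.

\bibitem{mrs} A.\,V.\,Morgan, A.\,S.\,Rapinchuk and B.\,Sury, {\it Bounded
generation of $SL_2$ over rings of $S$-integers with infinitely many units},
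Algebra Number Theory {\bf 12} (2018), 1949--1974.

\bibitem{mor} A.\,Moriwaki, {\it Arithmetic height functions over finitely
generated fields}, Invent. Math. {\bf 140} (2000), 101--142.

\bibitem{par} A.\,Parreau, {\it Immeubles affines: construction par les normes et
\'etude des isom\'etries}, Contemp. Math. {\bf 262} (2000), 263--302.

\bibitem{rips} E.\,Rips, {\it Subgroups of small cancellation groups}, Bull.
London Math. Soc. {\bf 14} (1982), 45--47.

\bibitem{stu} K.-T.\,Sturm, {\it Probability measures on metric spaces of
nonpositive curvature}, Contemp. Math. {\bf 338} (2003), 357--390.

\bibitem{vin} E.\,B.\,Vinberg, {\it Discrete linear groups generated by
reflections}, Math. USSR Izv. {\bf 5} (1971), 1083--1119.

\bibitem{wise} D.\,T.\,Wise, {\it Cubulating small cancellation groups}, Geom.
Funct. Anal. {\bf 14} (2004), 150--214.

\end{thebibliography}

\end{document}
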